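# Twice differentiability of the arrival time by improvement of symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colding and Minicozzi proved that the arrival time of a mean convex mean curvature flow is twice differentiable, and they described its Hessian and its critical set. Their proof rests on their uniqueness theorem for cylindrical blowups and their structure theorem for the singular set. We prove the full theorem without either result. The main step shows that the failure of rotational symmetry decays geometrically at a critical point. It uses one explicit barrier and the linear heat equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n+1}$ be a compact domain whose boundary $M_0$ is smooth and mean convex, $H>0$. (If only $H\ge0$, start the flow at a small positive time.) Let $M_t$ be the level set flow of $M_0$. The *arrival time* $u:\Omega\to\mathbb R$ is defined by $M_t=\{u=t\}$. It is the viscosity solution [CGG, ES] of

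$$\Delta u-\nabla^2u(\nu,\nu)=-1,\qquad \nu=\nabla u/|\nabla u|. \tag{1}$$

Let $\mathcal P_k$ be the set of orthogonal projections of $\mathbb R^{n+1}$ of rank $k+1$. For $P\in\mathcal P_k$, the function $q_P(x)=-|Px|^2/(2k)$ is the arrival time of a shrinking cylinder $\mathbb S^k\times\mathbb R^{n-k}$ with axis $\ker P$.

**Theorem A** (Colding–Minicozzi [CM1]). *The arrival time is twice differentiable everywhere, is smooth away from its critical set, and has uniformly bounded second derivative. Moreover:*

1. *The critical set is contained in finitely many compact embedded $(n-1)$-dimensional Lipschitz submanifolds together with a set of dimension at most $n-2$.*
2. *At each critical point, $\nabla^2u=-P/k$ for some $k\in\{1,\dots,n\}$ and $P\in\mathcal P_k$. So the Hessian is symmetric, with eigenvalue $-1/k$ of multiplicity $k+1$ and eigenvalue $0$ of multiplicity $n-k$.*
3. *Equation (1) holds everywhere in the classical sense. At a critical point this means that it holds for some unit vector $\nu$.*

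### Previous proofs

By White's work, every blowup of $u$ at a critical point is some $q_P$. The difficulty is to show that $P$ does not depend on the sequence of scales, with enough uniformity in the point to give (1) of Theorem A. In [CM1] this is taken from two other papers: [CM2], which proves uniqueness of cylindrical blowups by Łojasiewicz inequalities, and [CM3], on the singular set.

Other proofs of uniqueness are now known. Colding–Minicozzi [CM4] and J. J. Zhu [Z] gave further proofs by Łojasiewicz inequalities. Ghosh [G] uses comparison flows and a three-annulus lemma. Bamler–Lai [BL] use their PDE–ODI principle, with no Łojasiewicz inequality. Sun–Wang–Xue [SWX] obtain finer regularity of the singular set.

These results do not assume mean convexity, so they are more general than ours. But each of these uniqueness proofs must control the non-integrable quadratic Jacobi fields of the cylinder. This takes a nonlinear analysis, localized on regions of varying size.

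### What is new

We replace that analysis by a short proof of the following local statement.

Fix $1\le k\le n$ and $\Lambda<\infty$. A *solution* is a function $v\in C^1(\bar B_1)$ that, on $B_1\cap\{\nabla v\neq0\}$, is smooth, solves (1), and satisfies $\|\nabla^2v\|\le\Lambda$. Here $\|\cdot\|$ is the operator norm. If $v$ is a solution, so is $v_r(x)=r^{-2}v(rx)$ for $0<r\le1$. Put

$$D(v,P)=\max_{\bar B_1}|\nabla v-\nabla q_P|,\qquad d(v)=\min_{P\in\mathcal P_k}D(v,P).$$

**Theorem B.** *There are $\delta,\theta\in(0,1)$ and $C<\infty$, depending only on $n$ and $\Lambda$, with the following property. If $v$ is a solution and $d(v_r)\le\delta$ for all $r\in(0,1]$, then there is a single $P\in\mathcal P_k$ such that*

$$D(v_{\theta^i},P)\le C\big(2^{-i}\delta+d(v_{\theta^i})\big)\qquad\text{for all integers } i\ge0 .$$

We never estimate how fast $d(v_r)$ tends to zero. To find the axis, it is enough to estimate how fast $v$ becomes rotationally symmetric. The derivative of $v$ along a rotation solves the linearized equation exactly. It also has mean zero on the spheres about the axis. So the non-integrable Jacobi fields, which are constant on those spheres, never appear.

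Improvement of symmetry is an idea of Brendle and Choi [BC], who also apply the maximum principle to rotation Jacobi fields divided by $H$. See [DZ] for general cylinders and [CDS] for an application to nondegenerate neckpinches. Those improvement theorems require every point of a large region to lie on a neck, or else a model for the caps. We need no description of the flow near the axis, because the barrier of Lemma 3 handles that whole region. Related barriers involving $1/H$ are used for another purpose in [CM5]. The general scheme of non-concentration followed by linearization goes back to Simon [Si].

Section 2 contains the background on mean convex flow. Sections 3 and 4 prove Theorem B independently of Section 2. Section 5 deduces Theorem A.

## 2. Background

Besides standard interior parabolic estimates, we quote only the following facts. All predate [CM2], and none concerns uniqueness of blowups or rectifiability. Let $S$ be the set of $p\in\Omega$ such that the flow is singular at $(p,u(p))$.

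**(F1)** [ES, W1] The function $u$ is Lipschitz. The set $S$ is a compact subset of the interior of $\Omega$ and has Lebesgue measure zero. Off $S$, the function $u$ is smooth, solves (1), and has $|\nabla u|=1/H>0$.

**(F2)** [An], [HK, Theorems 1.5 and 1.8] There are $\alpha,C>0$ such that at every $x\notin S$ we have $|\nabla^\ell A|\le CH^{\ell+1}$ for $\ell=0,1,2$, and $x$ lies on the boundary of a ball of radius $\alpha/H$ contained in $\{u\ge u(x)\}$.

**(F3)** [Hu, Il, W1] The $M_t$ form a Brakke flow, so the monotonicity formula and its standard consequences hold. The Gaussian ratio

$$\Theta(p,r)=(4\pi r^2)^{-n/2}\int_{M_{u(p)-r^2}}e^{-|x-p|^2/4r^2}$$

decreases to a limit $\Theta(p)$ as $r\downarrow0$. If $p_j\to p$ and $r_j\to0$, then $\limsup\Theta(p_j,r_j)\le\Theta(p)$. The parabolic rescalings by $1/r_j$ about $(p_j,u(p_j))$ subconverge, with their Gaussian ratios, to a *limit flow*. If its Gaussian ratios at the origin are constant, it is self-similar for $t<0$.

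**(F4)** [W2, W3], [HK, Theorem 1.14] A limit flow that is self-similar for $t<0$ is, for $t<0$, either a hyperplane or a cylinder $\{q_P=t\}$ with $P\in\mathcal P_k$ and $1\le k\le n$. It has multiplicity one. Hyperplanes do not occur as tangent flows at singular points.

**(F5)** [St] The Gaussian densities $\lambda_k$ of these cylinders satisfy $\lambda_1>\dots>\lambda_n>1$.

Thus $S$ is the disjoint union of the sets $S_k=\{p\in S:\Theta(p)=\lambda_k\}$. Since $\Theta$ is upper semicontinuous, $S_1$ is compact.

The first lemma is the easy part of [CM1]. We include its proof.

**Lemma 1.** *We have $u\in C^{1,1}(\Omega)$ and $S=\{\nabla u=0\}$. There is $\Lambda$ such that $\|\nabla^2u\|\le\Lambda$ off $S$.*

*Proof.* Off $S$, let $e,e'$ be unit vectors tangent to a level set. From $|\nabla u|=1/H$ and $\partial_tH=\Delta H+|A|^2H$ we get

$$|\nabla^2u(e,e')|=\frac{|A(e,e')|}{H},\qquad |\nabla^2u(e,\nu)|=\frac{|\nabla_eH|}{H^2},\qquad |\nabla^2u(\nu,\nu)|=\frac{\big|\Delta H+|A|^2H\big|}{H^3}.$$

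These are bounded by (F2).

Next, $H(x)\to\infty$ as $x\to p\in S$. Otherwise the balls in (F2) would give, in the limit, a ball in $\{u\ge u(p)\}$ with $p$ on its boundary. A tangent flow at $p$ would then avoid an open half-space through the origin for $t<0$, contrary to (F4).

So $\nabla u$, extended by zero on $S$, is a continuous vector field $V$. It is $\Lambda$-Lipschitz on every segment in $\Omega$: integrate $\nabla^2u$ from each endpoint up to the first point of $S$, if there is one. By (F1), $V$ is the weak gradient of $u$. Hence $u\in C^{1,1}$ and $\nabla u=V$. ∎

For $p\in S$ and $r<\operatorname{dist}(S,M_0)$, the function $u_{p,r}(x)=r^{-2}\big(u(p+rx)-u(p)\big)$ is therefore a solution.

**Lemma 2.** *If $K\subset S_k$ is compact, then $\sup_{p\in K}d(u_{p,r})\to0$ as $r\to0$.*

*Proof.* Let $p_j\to p$ in $K$ and $r_j\to0$. It suffices to show that $d(u_{p_j,r_j})\to0$ along a subsequence. For each $\rho>0$, (F3) gives $\Theta(p_j,\rho r_j)\ge\lambda_k$ and $\limsup\Theta(p_j,\rho r_j)\le\lambda_k$. By (F3)–(F5), a subsequence of the rescaled flows converges for $t<0$ to $\{q_P=t\}$, for some $P\in\mathcal P_k$.

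By Lemma 1, a further subsequence of $u_{p_j,r_j}$ converges in $C^1_{\rm loc}(\mathbb R^{n+1})$ to a function $w$. The space-time tracks of the rescaled flows are the graphs of the functions $u_{p_j,r_j}$. So $w=q_P$ on the dense set $\{q_P<0\}$, and hence everywhere. ∎

## 3. The linearized equation

In Sections 3 and 4, constants depend only on $n$ and $\Lambda$. Theorem B is trivial for $k=n$, since $\mathcal P_n=\{I\}$. So we assume $k<n$.

Let $v$ be a solution. Where $\nabla v\ne0$, put $\nu=\nabla v/|\nabla v|$ and $\Pi=I-\nu\otimes\nu$. The linearization of (1) at $v$ is

$$L_vf=\operatorname{tr}(\Pi\,\nabla^2f)-\frac{2}{|\nabla v|}\,\nabla^2v(\nu,\Pi\nabla f).$$

Since (1) is invariant under rigid motions,

$$L_v\langle X,\nabla v\rangle=0\qquad\text{for every Killing field }X. \tag{2}$$

In particular $L_v(\partial_iv)=0$. The Hessian of the function $\xi\mapsto|\xi|$ at $\xi=\nabla v$ is $\Pi/|\nabla v|$. So the chain rule gives

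$$L_v|\nabla v|=\frac{\operatorname{tr}\big((\Pi\,\nabla^2v\,\Pi)^2\big)}{|\nabla v|}\ \ge\ \frac1{n|\nabla v|}, \tag{3}$$

because $\Pi\,\nabla^2v\,\Pi$ is symmetric, has rank at most $n$, and has trace $-1$. This gain has the same order as the singular drift in $L_v$, which is what makes the following barrier work.

**Lemma 3** (non-concentration). *Let $v$ be a solution, and let $f$ be a continuous vector-valued function on $B_1$ with $|f|\le1$. Suppose that $f=0$ where $\nabla v=0$, and that $f$ is smooth with $L_vf=0$ elsewhere. Let $\sigma\in(0,1)$ and $\mu\ge0$. If $|f|\le\mu$ on $B_{1/4}\cap\{|\nabla v|=\sigma\}$, then*

$$|f|\le\mu+C\sigma\qquad\text{on }B_{1/8}\cap\{|\nabla v|\le\sigma\}.$$

*Proof.* It suffices to consider $x_0\in B_{1/8}$ with $0<|\nabla v(x_0)|<\sigma$. On the open set $U=B_{1/8}(x_0)\cap\{0<|\nabla v|<\sigma\}$ we have $L_v|x-x_0|^2\le(2n+4\Lambda)/|\nabla v|$. Take $C>64n(2n+4\Lambda)$ and set

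$$b=\mu+64|x-x_0|^2+C\big(\sigma-|\nabla v|\big).$$

By (3), $L_vb<0$ on $U$. At each point of $\partial U$ we have $|x-x_0|=1/8$, or $|\nabla v|=\sigma$, or $\nabla v=0$. In each case $|f|\le b$.

For a unit vector $e$, we have $L_v(\langle f,e\rangle-b)>0$, so $\langle f,e\rangle-b$ has no local maximum in $U$. Hence $|f(x_0)|\le b(x_0)\le\mu+C\sigma$. ∎

We now turn to the cylinder itself. Write $x=(y,z)\in\mathbb R^{k+1}\times\mathbb R^{n-k}$ and $q=-|y|^2/(2k)$. Off the axis we use the coordinates $\omega=y/|y|\in\mathbb S^k$, $z$, and $t=q$. The drift term of $L_q$ vanishes, and with $r=|y|$,

$$L_q=\frac kr\partial_r+\frac1{r^2}\Delta_\omega+\Delta_z=-\partial_t+\frac1{2k|t|}\Delta_\omega+\Delta_z. \tag{4}$$

For vectors $\xi,\zeta$, let $\xi\wedge\zeta$ have the components $\xi_a\zeta_b-\xi_b\zeta_a$, $a<b$. Thus $|\xi\wedge\zeta|^2=|\xi|^2|\zeta|^2-\langle\xi,\zeta\rangle^2$.

**Lemma 4** (expansion on the cylinder). *Let $f:B_1\setminus\{y=0\}\to\bigwedge^2\mathbb R^{k+1}$ be smooth, with $|f|\le1$ and $L_qf=0$. Suppose that*

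$$f=y\wedge m(z,t)+g(\omega,z,t), \tag{5}$$

*where $m$ has values in $\mathbb R^{k+1}$ and $g(\cdot,z,t)$ contains only spherical harmonics of degree at least $2$. Then there are $a\in\mathbb R^{k+1}$ and a linear map $T:\mathbb R^{n-k}\to\mathbb R^{k+1}$ such that, for a constant $C_0=C_0(n)$,*

$$|a|+\|T\|\le C_0,\qquad |f-y\wedge(a+Tz)|\le C_0\,|y|\,|x|^{1+1/k}\quad\text{on }B_{1/4}\setminus\{y=0\}.$$

*Proof.* Put $\tau=1/(8k)$. Then $|y|\le\frac12$ means $t\ge-\tau$, and $|y|\le\frac14$ means $t\ge-\tau/4$. Fix $|z_0|\le\frac14$ and $t_0\in[-\tau/4,0)$. We use the following estimate, whose constant does not depend on $t_0$.

> (∗) If $\partial_th=\Delta_zh$ and $|h|\le t^{-2}$ on $\{|z|\le\frac12\}\times[-\tau,t_0]$, then $|h|+|\nabla_zh|+|\nabla_z^2h|\le C$ at $(z_0,t_0)$.

To prove (∗), fix a cutoff $\chi(z,t)$ that equals $1$ for $|z|\le\frac13$, $t\ge-\tau/2$, and vanishes near $|z|=\frac12$ and near $t=-\tau$. Let $G$ be the backward heat kernel with pole $(z_0,t_0)$. Integrating $\frac{d}{dt}\int h\chi G\,dz$ gives

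$$h(z_0,t_0)=\int_{-\tau}^{t_0}\!\!\int h\,(\partial_t+\Delta_z)(\chi G)\,dz\,dt .$$

The kernel $(\partial_t+\Delta_z)(\chi G)$ vanishes unless $|z-z_0|\ge\frac1{12}$ or $t_0-t\ge\tau/4$. So it and its first two $z_0$-derivatives are bounded by $C(t_0-t)^2\le Ct^2$. This proves (∗).

By (4), $L_q$ commutes with the projections onto spherical harmonics. So both terms in (5) are bounded by $C$ and are annihilated by $L_q$.

*The first term.* By (4), $L_qy=0$, and therefore $\partial_tm=\Delta_zm$. Also $|m|\le C|t|^{-1/2}\le Ct^{-2}$. By (∗), the functions $m$, $\nabla_zm$, $\nabla_z^2m$, and hence $\partial_tm$, are bounded by $C$ for $|z|\le\frac14$ and $-\tau/4\le t<0$. So $m$ extends to $t=0$, and Taylor's formula gives

$$m=a+Tz+O(|z|^2+|t|)=a+Tz+O(|x|^2),\qquad |a|+\|T\|\le C.$$

*The second term.* For $t\le t_0$ put

$$h(\cdot,z,t)=e^{s\Delta_\omega}g(\cdot,z,t),\qquad s=\frac1{2k}\log\frac t{t_0}\ge0 .$$

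Since $ds/dt=-1/(2k|t|)$, equation (4) gives $\partial_th=\Delta_zh$ for each fixed $\omega$. The eigenvalues of $-\Delta_\omega$ that occur in $g$ are at least $2(k+1)$. Hence

$$|h|\le Ce^{-2(k+1)s}=C|t_0/t|^{1+1/k}\le C|t_0|^{1+1/k}\,t^{-2}.$$

(For the first inequality, use the maximum principle when $s\le1$, and $L^2$ decay followed by smoothing when $s\ge1$.) Since $h=g$ at time $t_0$, (∗) gives $|g(\omega,z_0,t_0)|\le C|t_0|^{1+1/k}$. That is, $|g|\le C|y|^{2+2/k}$ on $B_{1/4}$.

Altogether, $|f-y\wedge(a+Tz)|\le C|y||x|^2+C|y|^{2+2/k}\le C|y||x|^{1+1/k}$. ∎

## 4. Improvement of symmetry and proof of Theorem B

Define the *asymmetry* of a solution $v$ with respect to $P\in\mathcal P_k$ by

$$E(v,P)=\min_{|c|\le1}\ \max_{|x|\le1}\ \big|P(x-c)\wedge P\nabla v(x)\big| .$$

The components of this wedge product are the derivatives of $v$ along the rotations about the axis $c+\ker P$. Taking $c=0$ shows that $E(v,P)\le D(v,P)$.

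**Lemma 5** (improvement). *There are $\theta,\varepsilon\in(0,1)$ and $C_1$ with the following property. Let $v$ be a solution with $D(v,P)\le\varepsilon$ and $E(v,P)\le\eta$, where $0<\eta\le\varepsilon$. Then there is $P'\in\mathcal P_k$ with*

$$\|P'-P\|\le C_1\eta,\qquad E(v_\theta,P')\le\eta/2 .$$

*Proof.* Choose $\theta<1/8$ with $C_0\theta^{1/n}\le1/4$, and put $C_1=2nC_0$. Suppose that no $\varepsilon$ works. After rotating and subtracting constants, we get counterexamples $(v_j,\eta_j)$ with $P(y,z)=(y,0)$, with $\eta_j\to0$, and with $v_j\to q$ in $C^1(\bar B_1)$.

Let $c_j\in\mathbb R^{k+1}\times\{0\}$ attain the minimum in $E(v_j,P)$, and set

$$f_j=\eta_j^{-1}\,(y-c_j)\wedge\nabla_yv_j .$$

Then $|f_j|\le1$, and $f_j=0$ where $\nabla v_j=0$. Elsewhere $L_{v_j}f_j=0$ by (2). Any limit point $c$ of the $c_j$ satisfies $(y-c)\wedge y=0$ for all $|y|\le1$. Since $k+1\ge2$, this forces $c=0$. So $c_j\to0$.

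*Step 1: convergence off the axis.* Near a point of $B_1$ where, say, $y_1\ne0$, use $x'=(x_2,\dots,x_{n+1})$ and $t=v_j$ as coordinates. For large $j$, on a neighborhood of fixed size, the level sets of $v_j$ are graphs over $x'$ with bounded gradient that move by mean curvature. Interior estimates [EH] show that $v_j\to q$ smoothly there.

Since $\Pi\nabla v_j=0$ and $L_{v_j}v_j=-1$, in these coordinates

$$L_{v_j}=-\partial_t+\sum_{a,b\ge2}\Pi_{ab}\,\partial_a\partial_b+\sum_{a\ge2}(L_{v_j}x_a)\,\partial_a .$$

This operator is uniformly parabolic, and its coefficients converge smoothly. By linear interior estimates, a subsequence of $f_j$ converges smoothly on compact subsets of $B_1\setminus\{y=0\}$ to a function $f$ with $|f|\le1$ and $L_qf=0$.

The operator $y\wedge\nabla_y$ consists of rotation fields, so it preserves the degree of spherical harmonics. It annihilates constants and sends $\langle y,m\rangle$ to $y\wedge m$. Hence $f_j(c_j+y,z)$ has the form (5) on each sphere $\{|y|=r\}\times\{z\}$. This is a closed linear condition on each sphere, so $f$ has the form (5) too.

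Let $a$ and $T$ be given by Lemma 4. In particular $|f|\le C|y|$ on $B_{1/4}$. We extend $f$ by zero on the axis.

*Step 2: $f_j\to f$ uniformly on $B_{1/8}$.* Fix $\sigma\in(0,1)$, and take $j$ so large that $|\nabla v_j-\nabla q|\le\sigma/2$.

On $B_{1/4}\cap\{|\nabla v_j|\ge\sigma\}$ we have $|y|\ge k\sigma/2$, so $|f_j-f|\le\sigma$ there for large $j$. On $B_{1/4}\cap\{|\nabla v_j|\le\sigma\}$ we have $|y|\le2k\sigma$, so $|f|\le C\sigma$ there.

Thus $|f_j|\le C\sigma$ on $B_{1/4}\cap\{|\nabla v_j|=\sigma\}$. Lemma 3 then gives $|f_j|\le C\sigma$ on $B_{1/8}\cap\{|\nabla v_j|\le\sigma\}$. So $|f_j-f|\le C\sigma$ on all of $B_{1/8}$ for large $j$, and $\sigma$ was arbitrary.

*Step 3: moving the axis.* Let $W$ be the skew-symmetric map $W(y,z)=k(-Tz,T^*y)$. Put

$$R_j=e^{\eta_jW},\qquad P_j=R_j^{-1}PR_j,\qquad c_j'=c_j+k\eta_j(a,0).$$

Then $\|P_j-P\|\le2\eta_j\|W\|\le C_1\eta_j$. Since $\nabla_zv_j\to0$, we have, uniformly on $B_1$,

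$$PR_j(x-c_j')=y-c_j-k\eta_j(a+Tz)+O(\eta_j^2),\qquad PR_j\nabla v_j=\nabla_yv_j+o(\eta_j).$$

Take the wedge product, and use that $\nabla_yv_j\to-y/k$ and that $R_j$ is an isometry. This gives

$$\big|P_j(x-c_j')\wedge P_j\nabla v_j\big|=\eta_j\big|f_j-y\wedge(a+Tz)\big|+o(\eta_j).$$

By Step 2 and Lemma 4, the right side is at most $\eta_j\big(C_0\theta^{2+1/k}+o(1)\big)$ on $\bar B_\theta$. For large $j$ we have $|c_j'/\theta|\le1$, so we may use $c=c_j'/\theta$ in the definition of $E((v_j)_\theta,P_j)$. Rescaling divides the wedge product by $\theta^2$. Hence

$$E\big((v_j)_\theta,P_j\big)\le\eta_j\big(C_0\theta^{1/k}+o(1)\big)\le\eta_j/2$$

for large $j$. This is a contradiction. ∎

To iterate Lemma 5, we need the axis of approximate symmetry to stay close to the axis of the best cylinder. This is linear algebra. Note first that

$$|D(v,P)-D(v,Q)|\le\tfrac1k\|P-Q\|\le D(v,P)+D(v,Q). \tag{6}$$

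**Lemma 6.** *If $Q\in\mathcal P_k$ and $D(v,Q)\le1/(4k)$, then $D(v,Q)\le4E(v,Q)+9\,d(v)$.*

*Proof.* Choose $P$ with $D(v,P)=d(v)$. By (6), $\|P-Q\|\le\frac12$. Let $c$ attain the minimum in $E(v,Q)$, and put $\mu=k\big(E(v,Q)+2d(v)\big)$. Replacing $\nabla v$ by $-Px/k$ gives $|Q(x-c)\wedge QPx|\le\mu$ for $|x|\le1$. Averaging over $\pm x$ removes $c$:

$$|Qx\wedge QPx|\le\mu\qquad\text{for }|x|\le1 .$$

Let $\zeta\in\ker P$ be a unit vector. Since $P$ has rank at least $2$, its range contains a unit vector $\xi\perp Q\zeta$. Then $Q\xi\perp Q\zeta$ and $|Q\xi|\ge\frac12$. Taking $x=(\xi+\zeta)/\sqrt2$ gives $\frac12|Q\zeta||Q\xi|\le\mu$, so $|Q\zeta|\le4\mu$.

For orthogonal projections of equal rank, $\|P-Q\|=\|Q(I-P)\|$, since both are the sine of the largest principal angle. So $\|P-Q\|\le4\mu$, and (6) finishes the proof. ∎

**Proof of Theorem B.** Take $\theta,\varepsilon,C_1$ from Lemma 5. Choose $\delta>0$ with

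$$13\delta\le\varepsilon,\qquad (13/\theta+C_1)\,\delta\le1/(4k).$$

Write $w_i=v_{\theta^i}$. We construct $Q_i\in\mathcal P_k$ such that

$$E(w_i,Q_i)\le2^{-i}\delta,\qquad D(w_i,Q_i)\le1/(4k). \tag{7}$$

For $i=0$, take $Q_0$ with $D(v,Q_0)\le\delta$. Given $Q_i$, Lemma 6 yields

$$D(w_i,Q_i)\le4\cdot2^{-i}\delta+9\,d(w_i)\le13\delta\le\varepsilon. \tag{8}$$

So Lemma 5 applies with $\eta=2^{-i}\delta$. It gives $Q_{i+1}$ with $\|Q_{i+1}-Q_i\|\le C_12^{-i}\delta$ and $E(w_{i+1},Q_{i+1})\le2^{-i-1}\delta$. By scaling and (6),

$$D(w_{i+1},Q_{i+1})\le\theta^{-1}D(w_i,Q_i)+C_1\delta\le1/(4k).$$

This proves (7) for $i+1$.

The $Q_i$ converge to some $P\in\mathcal P_k$, and $\|Q_i-P\|\le2C_12^{-i}\delta$. Together with (6) and (8), this proves the theorem. ∎

## 5. Proof of Theorem A

By (F1) and Lemma 1, the critical set is $S$. Away from it, $u$ is smooth, solves (1), and has bounded Hessian.

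**The Hessian at critical points.** Let $K\subset S_k$ be compact. By Lemma 2 there is $r_0>0$ such that Theorem B applies to $u_{p,r_0}$ for every $p\in K$. Let $P_p\in\mathcal P_k$ be the resulting projection. If $\theta^{i+1}r_0<|x-p|\le\theta^ir_0$, then

$$\Big|\nabla u(x)+\tfrac1kP_p(x-p)\Big|\le\frac C\theta\Big(2^{-i}\delta+d(u_{p,\theta^ir_0})\Big)|x-p| .$$

By Lemma 2 again,

$$\nabla u(x)=-\tfrac1kP_p(x-p)+o(|x-p|),\qquad\text{uniformly in }p\in K. \tag{9}$$

Taking $K=\{p\}$ shows that $\nabla u$ is differentiable at every $p\in S_k$, with $\nabla^2u(p)=-P_p/k$. This proves twice differentiability, the uniform bound on the Hessian, and assertion 2.

If $\nu$ is a unit vector in the range of $P_p$, then at $p$

$$\Delta u-\nabla^2u(\nu,\nu)=-\frac{k+1}k+\frac1k=-1 .$$

This proves assertion 3.

**The critical set.** Fix a finite $\frac14$-net $\mathcal N_k$ in $\mathcal P_k$. For $Q\in\mathcal N_k$ and an integer $\ell\ge1$, let

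$$Z_{Q,\ell}=\big\{p\in S:\ |Q(p'-p)|\le\tfrac12|p'-p|\ \text{ for all }p'\in S\cap B_{1/\ell}(p)\big\}.$$

Split $Z_{Q,\ell}$ into finitely many pieces of diameter less than $1/\ell$. Any two points of one piece satisfy $|Q(p'-p)|\le|(I-Q)(p'-p)|$. So each piece is the graph of a Lipschitz map from a bounded subset of $\ker Q$ to the range of $Q$. Extend this map to a Lipschitz map on a closed ball in $\ker Q$. It follows that $Z_{Q,\ell}$ lies in finitely many compact embedded Lipschitz submanifolds of dimension $n-k$.

Since $\nabla u=0$ on $S$, (9) gives

$$|P_p(p'-p)|=o(|p'-p|)\qquad\text{for }p'\in S,\text{ uniformly in }p\in K.$$

Hence each compact $K\subset S_k$ lies in $\bigcup_{Q\in\mathcal N_k}Z_{Q,\ell}$ for a single $\ell$.

Applying this to the compact set $K=S_1$, we find that $S_1$ lies in finitely many compact embedded $(n-1)$-dimensional Lipschitz submanifolds. Applying it to single points, we find that each $S_k$ lies in countably many Lipschitz submanifolds of dimension $n-k$. Therefore $S\setminus S_1$ has Hausdorff dimension at most $n-2$. This proves assertion 1. ∎

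For $n=2$, the last paragraph also gives the refinement stated in [CM1]. The critical points whose Hessian has eigenvalues $0,-1,-1$ lie in finitely many compact embedded Lipschitz curves. The remaining ones, where the Hessian is $-\frac12I$, form a countable set.

## References

[An] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[BL] R. Bamler and Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[BC] S. Brendle and K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019), 35–76.

[CGG] Y.-G. Chen, Y. Giga and S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991), 749–786.

[CDS] K. Choi, P. Daskalopoulos and N. Sesum, *Formation and structural stability of nondegenerate neckpinches*, arXiv:2609.08112.

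[CM1] T. H. Colding and W. P. Minicozzi II, *Differentiability of the arrival time*, Comm. Pure Appl. Math. 69 (2016), 2349–2363.

[CM2] T. H. Colding and W. P. Minicozzi II, *Uniqueness of blowups and Łojasiewicz inequalities*, Ann. of Math. 182 (2015), 221–285.

[CM3] T. H. Colding and W. P. Minicozzi II, *The singular set of mean curvature flow with generic singularities*, Invent. Math. 204 (2016), 443–471.

[CM4] T. H. Colding and W. P. Minicozzi II, *Regularity of elliptic and parabolic systems*, arXiv:1905.00085.

[CM5] T. H. Colding and W. P. Minicozzi II, *Level set method; partial regularity in $\mathbb R^3$*, arXiv:2611.18988.

[DZ] W. Du and J. Zhu, *Spectral quantization for ancient asymptotically cylindrical flows*, arXiv:2211.02595.

[EH] K. Ecker and G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991), 547–569.

[ES] L. C. Evans and J. Spruck, *Motion of level sets by mean curvature I*, J. Differential Geom. 33 (1991), 635–681.

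[G] S. Ghosh, *Cylindrical tangent flows in mean curvature flow*, arXiv:2508.05517.

[HK] R. Haslhofer and B. Kleiner, *Mean curvature flow of mean convex hypersurfaces*, Comm. Pure Appl. Math. 70 (2017), 511–546; arXiv:1304.0926.

[Hu] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[Il] T. Ilmanen, *Elliptic regularization and partial regularity for motion by mean curvature*, Mem. Amer. Math. Soc. 108 (1994); and *Singularities of mean curvature flow of surfaces*, preprint (1995).

[Si] L. Simon, *Cylindrical tangent cones and the singular set of minimal submanifolds*, J. Differential Geom. 38 (1993), 585–652.

[St] A. Stone, *A density function and the structure of singularities of the mean curvature flow*, Calc. Var. Partial Differential Equations 2 (1994), 443–480.

[SWX] A. Sun, Z. Wang and J. Xue, *Regularity of cylindrical singular sets of mean curvature flow*, arXiv:2509.01707.

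[W1] B. White, *The size of the singular set in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 13 (2000), 665–695.

[W2] B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003), 123–138.

[W3] B. White, *Subsequent singularities in mean-convex mean curvature flow*, Calc. Var. Partial Differential Equations 54 (2015), 1457–1468 (preprint 2011).

[Z] J. J. Zhu, *Łojasiewicz inequalities, uniqueness and rigidity for cylindrical self-shrinkers*, arXiv:2011.01633.
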